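\documentclass[12pt]{amsart}
\usepackage{amsfonts, amssymb}
\usepackage{fullpage}

\newcommand\fc{\mathfrak c}
\newcommand\fg{\mathfrak g}
\newcommand\fh{\mathfrak h}
\newcommand\fm{\mathfrak m}
\newcommand\fr{\mathfrak r}
\newcommand\ft{\mathfrak t}
\newcommand\fu{\mathfrak u}
\newcommand\ZZ{\mathbb Z}
\newcommand\QQ{\mathbb Q}
\newcommand\RR{\mathbb R}
\newcommand{\inprod}[1]{\langle #1\rangle}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\tr}{tr}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\thanks{2020 {\it Mathematics Subject Classification}. 20G15, 14L30.}
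\keywords{Separability, trace forms, $G$-complete reducibility}

\title{Separability and Nakayama's Lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a connected reductive group over an algebraically closed field of very good characteristic. Bate, Martin, R\"ohrle and Tange proved that all subgroups of $G$ and all subalgebras of $\Lie G$ are separable. We give a short proof which needs no isogenies, no reduction to simple groups and no descent from $\GL(V)$. A sum of Weyl group orbits provides a non-degenerate trace form, and Nakayama's lemma then shows that each centralizer is cut out near the identity by the right number of equations.

We also give a direct proof of their second main result, which deduces $G$-complete reducibility from semisimplicity of the adjoint module.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
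\label{sec:intro}

Let $G$ be a connected reductive group with Lie algebra $\fg$, over an algebraically closed field $k$ of characteristic $p>0$. A subgroup $H$ of $G$ has a centralizer $C_G(H)$ in $G$ and a centralizer $\fc_\fg(H)$ in $\fg$, and so does a subalgebra $\fh$ of $\fg$. The Lie algebra of the first centralizer always lies in the second.

\begin{defn}
\label{def:sep}
We call $H$ \emph{separable in $G$} if $\Lie C_G(H)=\fc_\fg(H)$, and we call $\fh$ \emph{separable in $\fg$} if $\Lie C_G(\fh)=\fc_\fg(\fh)$.
\end{defn}

In characteristic zero these equalities always hold. Our purpose is to give a simple proof of the following theorem of Bate, Martin, R\"ohrle and Tange \cite[Thm.~1.2]{BMRT}.

\begin{thm}
\label{thm:sep}
If $p$ is very good for $G$, then all subgroups of $G$ are separable in $G$, and all subalgebras of $\fg$ are separable in $\fg$.
\end{thm}

The proof in \cite{BMRT} shows that separability is invariant under separable isogenies, covers $G$ by a product of a torus and simply connected simple groups, and reduces to a single factor. A second isogeny leads, type by type, to a group that forms a reductive pair with some $\GL(V)$ \cite[\S 5]{rich}. Separability is then checked in $\GL(V)$ and carried down by the tangent space argument of Richardson and Slodowy for orbits of tuples \cite{rich, slodowy}, in one version for subgroups and another for subalgebras. Herpel \cite{herpel} extended the theorem to subgroup schemes and to pretty good primes. He follows the same main steps, but makes the descent by means of a quotient scheme.

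We use none of these steps. Let $\fm\subseteq k[G]$ be the ideal of the identity. If $\fm^2$ has a $G$-stable complement $E$ in $\fm$, then Nakayama's lemma shows that the local equations of any centralizer can be chosen inside $E\cong\fg^*$, where they can be counted by linear algebra (Proposition~\ref{prop:nakayama}). Such a complement comes from any representation with a non-degenerate trace form. We obtain one for $G$ itself, whatever its centre and isogeny type, by writing down its character modulo $p$ (Proposition~\ref{prop:trace}). The classification of root systems is still used, but only through the table in Lemma~\ref{lem:orbit}.

Both halves of the argument have antecedents. The functions that span $E$ are coordinates of the map $G\to\fg$ of Bardsley and Richardson \cite[\S 9.3]{BR}, called a quasi-logarithm in \cite[1.8]{KV}. Proposition~\ref{prop:nakayama} is a form of the classical linearization of an action at a fixed point, familiar for linearly reductive groups \cite{fogarty, iversen, luna}. Non-degenerate trace forms were known to exist up to isogeny \cite[I.5.3]{SS}, and Garibaldi \cite[Thm.~A]{gar} proved their existence for all simple groups in very good characteristic. The use of orbit sums and their Dynkin indices is taken from these last two sources. What we add is the short route from one orbit sum to Theorem~\ref{thm:sep}. The works just named are cited for credit only; the proof rests on textbook facts.

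Following Serre \cite{serre}, a subgroup $H$ is \emph{$G$-completely reducible} if every parabolic subgroup containing $H$ has a Levi subgroup containing $H$. The second main result of \cite{BMRT} is the following \cite[Thm.~4.4]{BMRT}. There it is derived from Theorem~\ref{thm:sep}, a criterion for the complete reducibility of separable subgroups, and an induction over subgroups of maximal rank. We prove it without any of these.

\begin{thm}
\label{thm:cr}
Suppose that $p$ is good for $G$ and that no simple factor of the derived group $DG$ is of type $A$ with Lie algebra of intermediate type. If $\Lie DG$ is a semisimple module for a subgroup $H$ of $G$, then $H$ is $G$-completely reducible.
\end{thm}

Section~\ref{sec:prelims} fixes notation. Theorem~\ref{thm:sep} is proved in Section~\ref{sec:sep}, and Theorem~\ref{thm:cr}, independently, in Section~\ref{sec:cr}.

\section{Preliminaries}
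\label{sec:prelims}

\subsection{Notation}
Subgroups are closed and representations are rational. Fix a maximal torus $T$ of $G$, with Lie algebra $\ft$, character group $X$, root system $\Psi$ and Weyl group $W$. We write $\bar\mu\in\ft^*$ for the differential of $\mu\in X$; this identifies $X\otimes k$ with $\ft^*$. For $\alpha\in\Psi$ let $U_\alpha$ be the root subgroup, $\fu_\alpha$ its Lie algebra, and $h_\alpha=d\alpha^\vee(1)\in\ft$. Then $\bar\mu(h_\alpha)$ is the image of $\inprod{\mu,\alpha^\vee}$ in $k$, and $[\fu_\alpha,\fu_{-\alpha}]=kh_\alpha$.

The formal characters of the simple $G$-modules form a $\ZZ$-basis of $\ZZ[X]^W$ \cite[II.5.8]{jantzen}. The \emph{trace form} of a representation $\rho$ of $G$ is the $G$-invariant symmetric bilinear form $(x,y)\mapsto\tr(d\rho(x)\,d\rho(y))$ on $\fg$.

\subsection{Good and Very Good Primes}
\label{subsec:primes}
A prime is \emph{bad} if it divides a non-zero coefficient of some root, written in terms of the simple roots, and \emph{good} otherwise. A good prime is \emph{very good} if it does not divide $r+1$ for any component of $\Psi$ of type $A_r$. A simple group $K$ of type $A_{n-1}$ has Lie algebra \emph{of intermediate type} if both central isogenies $\SL_n\to K\to\PGL_n$ are inseparable; this forces $p^2\mid n$.

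Let $m$ be the determinant of the Cartan matrix of $\Psi$, with $m=1$ if $\Psi$ is empty. It is the index of $\ZZ\Psi$ in the weight lattice of $\Psi$, which we view inside $\QQ\Psi\subseteq X\otimes\QQ$. A very good prime does not divide $m$; see the table below. Put
\[
X_0=\{\chi\in X\mid \inprod{\chi,\alpha^\vee}=0\text{ for all }\alpha\in\Psi\}.
\]
This is a direct summand of $X$ and is fixed pointwise by $W$. Each $\chi\in X$ pairs with the coroots in the same way as some weight $\omega\in\QQ\Psi$. Then $m\omega\in\ZZ\Psi$ and $m\chi-m\omega\in X_0$, so
\begin{equation}
\label{eqn:span}
mX\subseteq X_0+\ZZ\Psi.
\end{equation}

\section{Trace Forms and Separability}
\label{sec:sep}

We begin with the geometric half of the proof. Let $G$ act on $k[G]$ by $(h\cdot a)(g)=a(h^{-1}gh)$. The induced action of $\fg$ is by derivations, and it preserves every $G$-submodule. Let $\fm$ be the ideal of functions that vanish at $1$. The map $a\mapsto da_1$ identifies $\fm/\fm^2$ with the $G$-module $\fg^*$.

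\begin{prop}
\label{prop:nakayama}
Suppose that $\fm=E\oplus\fm^2$ for some $G$-submodule $E$. Then all subgroups of $G$ and all subalgebras of $\fg$ are separable.
\end{prop}

\begin{proof}
Given a subgroup $H$, put $C=C_G(H)$ and $\fc=\fc_\fg(H)$, and let $\delta$ range over the operators $a\mapsto h\cdot a-a$ on $k[G]$, for $h\in H$. Given a subalgebra $\fh$, put $C=C_G(\fh)$ and $\fc=\fc_\fg(\fh)$, and let $\delta$ range over the operators $a\mapsto x\cdot a$, for $x\in\fh$. Let $I$ be the ideal generated by all the $\delta a$, and let $F=\sum_\delta\delta E\subseteq E\cap I$.

The zero set of $I$ is $C$. This is clear for $H$. For $\fh$, note that $(x\cdot a)(g)$ is the derivative of $a$ at $g$ along the left translate of $x-\Ad(g^{-1})x$. Under the isomorphism $E\cong\fg^*$, the annihilator of $F$ in $\fg$ is $\fc$, so $\dim F=\dim G-\dim\fc$.

For $a,b\in\fm$, the element $\delta(ab)$ equals $(\delta a)(h\cdot b)+a\,\delta b$ in the first case and $(\delta a)b+a\,\delta b$ in the second. Hence $\delta(\fm^2)\subseteq\fm I$. Since $k[G]=k\oplus E\oplus\fm^2$ and $\delta 1=0$, we obtain
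\[
I=k[G]F+\fm I.
\]
By Nakayama's lemma, $F$ and $I$ generate the same ideal in the local ring of $G$ at $1$. So near $1$ the group $C$ is defined by $\dim G-\dim\fc$ equations, and $\dim C\geq\dim\fc$ by Krull's height theorem. As $\Lie C\subseteq\fc$, we have $\Lie C=\fc$.
\end{proof}

To construct $E$ we need one computation with root systems.

\begin{lem}
\label{lem:orbit}
Suppose that $\Psi$ is irreducible. There is a $W$-orbit $\Omega$ of non-zero weights of $\Psi$ such that
\[
\sum_{\mu\in\Omega}\inprod{\mu,\alpha^\vee}\,\mu=n_\alpha\alpha\qquad\text{for all }\alpha\in\Psi,
\]
where each $n_\alpha$ is a positive integer that is divisible by no good prime.
\end{lem}

\begin{proof}
Let $r$ be the rank, and normalize the invariant inner product on $\RR\Psi$ so that long roots have square length $2$. Let $\Omega=W\lambda$, where $\lambda$ is the first fundamental weight in the classical types and a long root in the exceptional types. The symmetric operator $v\mapsto\sum_{\mu\in\Omega}(\mu,v)\mu$ commutes with the irreducible action of $W$, so it is a scalar. Its trace is $|\Omega|(\lambda,\lambda)$. Taking $v=2\alpha/(\alpha,\alpha)$ gives the formula, with
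\[
n_\alpha=\frac{2\,|\Omega|\,(\lambda,\lambda)}{r\,(\alpha,\alpha)}.
\]
The values can be read off from \cite[Planches I--IX]{bou}:
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|ccccccccc}
 & A_r & B_r & C_r & D_r & G_2 & F_4 & E_6 & E_7 & E_8\\ \hline
|\Omega| & r+1 & 2r & 2r & 2r & 6 & 24 & 72 & 126 & 240\\
(\lambda,\lambda) & \frac{r}{r+1} & 1 & \frac12 & 1 & 2 & 2 & 2 & 2 & 2\\
n_\alpha & 1 & 2,4 & 1,2 & 2 & 6,18 & 12,24 & 24 & 36 & 60\\ \hline
m & r+1 & 2 & 2 & 4 & 1 & 1 & 3 & 2 & 1\\
\text{bad primes} & \text{none} & 2 & 2 & 2 & 2,3 & 2,3 & 2,3 & 2,3 & 2,3,5
\end{array}
\]
Where two values of $n_\alpha$ are given, they belong to the long and the short roots.
\end{proof}

\begin{prop}
\label{prop:trace}
If $p$ is very good for $G$, then $G$ has a representation whose trace form is non-degenerate.
\end{prop}

\begin{proof}
Let $\Omega_1,\dots,\Omega_t$ be the orbits that Lemma~\ref{lem:orbit} attaches to the irreducible components of $\Psi$, and let $\chi_1,\dots,\chi_s$ be a basis of $X_0$. Each $m\Omega_i$ lies in $\ZZ\Psi$, so
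\[
\Lambda=m\Omega_1\cup\dots\cup m\Omega_t\cup\{\chi_1,\dots,\chi_s\}
\]
is a $W$-stable subset of $X$. Hence $\sum_{\mu\in\Lambda}e^\mu$ is an integral combination of characters of simple modules. Replace the coefficients by non-negative integers in the same classes modulo $p$. This gives a representation $\rho$ whose weight multiplicities agree modulo $p$ with those of $\sum_{\mu\in\Lambda}e^\mu$. The restriction to $\ft$ of its trace form therefore corresponds to the linear map
\[
b\colon\ft\to\ft^*,\qquad b(y)=\sum_{\mu\in\Lambda}\bar\mu(y)\,\bar\mu.
\]

We claim that $b$ is surjective. By Lemma~\ref{lem:orbit}, $b(h_\alpha)=m^2n_\alpha\bar\alpha$, and $p\nmid mn_\alpha$. So the image contains every $\bar\alpha$. Modulo the span of the $\bar\alpha$ we have $b(y)\equiv\sum_j\bar\chi_j(y)\bar\chi_j$. The $\bar\chi_j$ are linearly independent, because $X_0$ is a direct summand of $X$, so the values $\bar\chi_j(y)$ can be prescribed freely. Thus the image also contains every $\bar\chi_j$, and the claim follows from Eqn.~\eqref{eqn:span}.

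The radical $\fr$ of the trace form is a $T$-stable ideal of $\fg$, and $\fr\cap\ft=0$ by the claim. If $\fr\neq0$, then $\fr$ contains some $\fu_\alpha$, and hence contains $h_\alpha\in[\fu_\alpha,\fu_{-\alpha}]$. This forces $h_\alpha=0$. But $\alpha$ is conjugate to a simple root and the Cartan matrix is invertible over $k$, so $h_\alpha\neq0$. Therefore $\fr=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sep}]
Take $\rho$ as in Proposition~\ref{prop:trace}. For $x\in\fg$ define $f_x\in\fm$ by
\[
f_x(g)=\tr\big((\rho(g)-1)\,d\rho(x)\big).
\]
Then $h\cdot f_x=f_{\Ad(h)x}$ for $h\in G$, so $E=\{f_x\mid x\in\fg\}$ is a $G$-submodule of $\fm$. The differential of $f_x$ at $1$ is $y\mapsto\tr(d\rho(y)\,d\rho(x))$. Since the trace form is non-degenerate, $E$ maps isomorphically onto $\fg^*=\fm/\fm^2$. Now apply Proposition~\ref{prop:nakayama}.
\end{proof}

\begin{rem}
The same proof shows that, for very good $p$, every closed subgroup scheme $H$ of $G$ has a smooth centralizer. This was asked by Serre \cite[Rems.~3.5(vi)]{BMRT} and first proved by Herpel \cite{herpel}. Let $\Delta\colon k[G]\to k[G]\otimes k[H]$ be the coaction, let $\iota(a)=a\otimes1$, and in the proof of Proposition~\ref{prop:nakayama} let $\delta$ range over the operators $(\mathrm{id}\otimes\ell)\circ(\Delta-\iota)$, for $\ell\in k[H]^*$. Then $I$ defines the scheme-theoretic centralizer, whose Lie algebra $\fg^H$ is the annihilator of $F$. For $a,b\in\fm$ we have
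\[
(\Delta-\iota)(ab)=(\Delta a-\iota a)\,\Delta b+\iota a\,(\Delta b-\iota b)\in\fm I\otimes k[H],
\]
so $\delta(\fm^2)\subseteq\fm I$. As before, the centralizer has dimension at least $\dim\fg^H$, and so it is smooth. We do not treat Herpel's further extension to pretty good primes.
\end{rem}

\section{Semisimplicity of the Adjoint Module}
\label{sec:cr}

The proof of \cite[Thm.~4.1]{BMRT} uses semisimplicity to find a fixed vector in the Lie algebra of a parabolic subgroup, and then applies induction to its centralizer. We borrow this idea, together with the duality between $\mathfrak{sl}_n$ and $\mathfrak{pgl}_n$ that is used in \cite[Thm.~4.4]{BMRT}. If the vector is chosen generically, then its centralizer in the parabolic subgroup is already a Levi subgroup, and no induction is needed. The orbit computation behind this is a standard one.

\begin{lem}
\label{lem:levi}
Suppose that $G$ is adjoint and $p$ is good for $G$. Let $P$ be a parabolic subgroup with Levi subgroup $L\supseteq T$ and unipotent radical $U$, and put $\fu=\Lie U$. Then there exists $x\in\ft$ such that $C_P(x)=L$ and $\Ad(U)x=x+\fu$.
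\end{lem}

\begin{proof}
Let $\Sigma$ be the base of $\Psi$ given by a Borel subgroup between $T$ and $P$, and let $J\subseteq\Sigma$ be the base of $L$. Since $G$ is adjoint, the $\bar\alpha$ with $\alpha\in\Sigma$ form a basis of $\ft^*$. Choose $x\in\ft$ such that $\bar\alpha(x)=0$ for $\alpha\in J$, while the values $\bar\alpha(x)$ for $\alpha\in\Sigma\setminus J$ are linearly independent over $\mathbb F_p$. Then $T$ and the $U_{\pm\alpha}$ with $\alpha\in J$ fix $x$, so $L$ fixes $x$.

Each root $\beta$ of $U$ involves a simple root outside $J$, with a coefficient prime to $p$ because $p$ is good. So $\bar\beta(x)\neq0$, and $y\mapsto[y,x]$ is bijective on $\fu$. This map is the differential at $1$ of the orbit map $U\to x+\fu$. Hence the orbit is dense in $x+\fu$ and $C_U(x)$ is finite. Orbits of unipotent groups on affine varieties are closed \cite[Prop.~4.10]{borel}, so $\Ad(U)x=x+\fu$. The connected group $T$ normalizes the finite group $C_U(x)$ and therefore centralizes it. As $C_G(T)=T$, we get $C_U(x)=1$, so $C_P(x)=L$.
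\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cr}]
Let $K$ be a simple factor of $DG$, with adjoint group $K_{\rm ad}$. The submodule $\Lie K$ of $\Lie DG$ is $H$-semisimple. If $K\to K_{\rm ad}$ is separable, then $\Lie K_{\rm ad}\cong\Lie K$. If not, then $p$ divides the Cartan determinant of $K$, so $K$ has type $A_{n-1}$ for some $n$, since $p$ is good. By hypothesis $\SL_n\to K$ is then separable, and $\Lie K_{\rm ad}=\mathfrak{pgl}_n\cong\mathfrak{sl}_n^*\cong(\Lie K)^*$ as $G$-modules. It follows that $\Lie G_{\rm ad}=\bigoplus_K\Lie K_{\rm ad}$ is $H$-semisimple. The parabolic subgroups of $G$ and their Levi subgroups are the preimages of those of $G_{\rm ad}$. So we may assume that $G$ is adjoint and that $\fg$ is $H$-semisimple.

Let $P$ be a proper parabolic subgroup containing $H$. We may assume that $T\subseteq P$. Take $L$, $U$ and $x$ as in Lemma~\ref{lem:levi}; then $x\neq0$ and $x+\fu$ is $P$-stable. By semisimplicity, $\fu$ has an $H$-stable complement in $kx\oplus\fu$. This line meets $x+\fu$ in exactly one point, which $H$ must fix. The point is $\Ad(v)x$ for some $v\in U$, so $H\subseteq vC_P(x)v^{-1}=vLv^{-1}$.
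\end{proof}

A very good prime admits no factors of intermediate type, and $\Lie DG$ is a submodule of $\fg$. Thus we also recover \cite[Thm.~1.7]{BMRT}.

\begin{cor}
If $p$ is very good for $G$, then every subgroup of $G$ that acts semisimply on $\fg$ is $G$-completely reducible.
\end{cor}

\end{document}
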